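\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{fact}[equation]{Fact}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\one}{\mathbf 1}
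\newcommand{\sA}{\mathsf A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hP}{\widehat{\mathcal P}}
\newcommand{\aff}{\mathrm{aff}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cSpec}{cSpec}
\DeclareMathOperator{\ShvCat}{ShvCat}
\DeclareMathOperator{\LocSysCat}{LocSysCat}
\DeclareMathOperator{\LocSys}{LocSys}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\CAlg}{CAlg}
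\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Higher Koszul duality over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pascaleff, Pavia and Sibilla proved that, over a field of characteristic zero, local systems of presentable $(\infty,n)$-categories on an $(n+1)$-connected space of finite rational type are the same as quasi-coherent sheaves of $(\infty,n)$-categories on the cospectrum of its cochain algebra. They asked what happens in positive characteristic. We show that in characteristic $p$ the equivalence holds for a connected space exactly when its homology is degreewise finite dimensional and its first $n+1$ homotopy groups are finite $p$-groups, and that in characteristic zero their hypotheses are necessary. If the cochain algebra is given its natural pro-structure, the finiteness condition disappears, and we obtain a necessary and sufficient condition over every connective $\EE_\infty$-ring, including the integers and the sphere spectrum. In that generality, for $n\geqslant1$, we also determine when the comparison functor is fully faithful, and we identify its image with the local systems of unipotent monodromy.
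\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is about Koszul duality for local systems of higher categories. Its purpose is to decide for which spaces, and for which coefficients, such local systems can be recovered from the algebra of cochains.

Let $X$ be a pointed connected space and $\kk$ a field. Local systems of complexes on $X$ are modules over $\mathrm C_\bullet(\Omega X;\kk)$. When $X$ is $n$-connected, local systems of presentable $n$-categories are likewise iterated modules over the $\EE_{n+1}$-algebra $\mathrm C_\bullet(\Omega^{n+1}X;\kk)$ \cite{PPSloc}. The Koszul dual of this algebra is the cochain algebra $\kk^X=\mathrm C^\bullet(X;\kk)$, so one expects a second description in terms of $\kk^X$.

\subsection*{I.1. Koszul duality}
Such a description was found by Pascaleff, Pavia and Sibilla \cite{PPS}. Following To\"en \cite{Toen06} and Lurie \cite{DAG8}, let $\cSpec(\kk^X)$ be the functor on connective $\kk$-algebras corepresented by $\kk^X$. Pullback along the affinization map $\aff_X\colon X\to\cSpec(\kk^X)$ is a functor
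\begin{equation}\label{eq:star}\tag{$\ast$}
\aff_X^*\colon\ShvCat^n(\cSpec(\kk^X))\longrightarrow\LocSysCat^n(X;\kk)
\end{equation}
from quasi-coherent sheaves of presentable $n$-categories, in the sense of \cite{Gai,Ste21}, to local systems. Their main theorem \cite[Theorem C]{PPS} says that \eqref{eq:star} is an equivalence if $\kk$ has characteristic zero and $X$ is $(n+1)$-connected with finite dimensional rational homotopy groups.

The proof is an induction on $n$ which starts at $n=1$. This first step splits a rational H-space into Eilenberg--MacLane spaces, in order to turn its Postnikov limit into a colimit. No such splitting exists at a prime, and positive characteristic is left open in \cite[\S I.3]{PPS}.

For $n=0$, quasi-coherent sheaves on coaffine stacks are studied in \cite{DAG8} in characteristic zero and in \cite{MR} over any field. The arguments use $t$-structures, which a general presentable category lacks. More recently Iwanari \cite{Iwa25,Iwa26} has proved a categorified Koszul duality for Artin-type $\EE_{n+1}$-algebras over a field. It concerns higher categories equipped with complete $t$-structures, whereas \eqref{eq:star} concerns all presentable ones.

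\subsection*{I.2. Main results}
Our first theorem answers the question of \cite{PPS}. It also shows that their hypotheses cannot be weakened in characteristic zero.

\begin{introthm}[Theorem \ref{thm:field}]\label{thmA}
Let $\kk$ be a field of characteristic $p\geqslant0$, let $n\geqslant0$, and let $X$ be a pointed connected space. Then \eqref{eq:star} is an equivalence if and only if both of the following hold.
\begin{enumerate}
\item Each $\mathrm H_i(X;\kk)$ is finite dimensional.
\item The groups $\pi_1X,\dots,\pi_{n+1}X$ are finite $p$-groups (trivial, if $p=0$).
\end{enumerate}
\end{introthm}

The first condition is needed only because $\kk^X$ forgets its topology. Define the \emph{continuous cospectrum} by
\[
X^{\aff}=\colim_{K\to X}\ \cSpec(\kk^K),
\]
where $K$ runs over finite complexes. It agrees with $\cSpec(\kk^X)$ if $X$ is finite, or if $\kk$ is an ordinary ring and $X$ is simply connected with finitely generated homotopy groups. It makes sense over any connective $\EE_\infty$-ring $\kk$.

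Call $X$ \emph{$m$-admissible} over $\kk$ if either $X$ is $m$-connected, or there is a prime $p$, nilpotent in $\pi_0\kk$, such that every finitely generated subgroup of each of $\pi_1X,\dots,\pi_mX$ is a finite $p$-group.

\begin{introthm}[Theorem \ref{thm:ring}]\label{thmB}
Let $\kk$ be a nonzero connective $\EE_\infty$-ring and $X$ a pointed connected space. For $n\geqslant0$, the functor
\[
\aff_X^*\colon\ShvCat^n(X^{\aff})\longrightarrow\LocSysCat^n(X;\kk)
\]
is an equivalence if and only if $X$ is $(n+1)$-admissible. For $n\geqslant1$, it is fully faithful if and only if $X$ is $n$-admissible.
\end{introthm}

In particular, higher Koszul duality holds over the sphere spectrum for every $(n+1)$-connected space. With one degree of connectivity less, it becomes a completion along the unipotent locus.

\begin{introthm}[Theorem \ref{thm:unip}]\label{thmC}
Let $n\geqslant1$ and let $X$ be $n$-admissible over $\kk$. The essential image of $\ShvCat^n(X^{\aff})$ consists of the local systems on which $\pi_{n+1}X$ acts unipotently.
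\end{introthm}

For $n=1$, an element $g\in\pi_2X$ acts on the stalk $\cC$ of a local system by an automorphism of the identity functor. Unipotence means that $c[(g-1)^{-1}]\simeq0$ for all $g$ and all $c\in\cC$. The general case is Definition \ref{def:unip}.

Section \ref{sec:setup} reduces these statements, by looping, to statements about the limit of the categories $\Mod_R$ along the \emph{coinduction} functors $\Hom_R(R',-)$. Coinduction is $t$-exact when $R'$ is projective over $R$. In Section \ref{sec:descent} we use this to prove a convergence theorem for Postnikov towers, which takes the place of the splitting of H-spaces. Section \ref{sec:koszul} reduces the theorems to a computation on the circle and proves their converses.

Several ingredients come from earlier work. The induction by looping and monadicity follows \cite{PPS,Gai}. The limit along coinduction is the category $\QCoh_{\mathrm{co}}$ of \cite{GLC2}, and is close to Positselski's contraherent cosheaves \cite{Pos}. Computing maps out of cochain algebras by an arithmetic square goes back to Mandell \cite{Man06}, and over the sphere to Yuan \cite{Yuan}. Over $\ZZ$, the loop group of the affinized circle is the spectrum of the ring of integer-valued polynomials, which governs To\"en's schematization \cite{Toen20}; see \cite{Ant} for spherical lifts of such rings. The continuous cospectrum is in the spirit of the use of chain coalgebras in \cite{BB}.

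\subsection*{I.3. Future directions}
Two problems are not treated here. When $X$ is not $n$-admissible, $\ShvCat^n(X^{\aff})$ does not embed in local systems by pullback, and we do not describe it. We also leave aside the second question of \cite[\S I.3]{PPS}, on $\EE_{n+1}$-algebras which do not come from spaces.

\subsection*{Notations and conventions}
\begin{itemize}
\item ``Category'' means $(\infty,1)$-category, and all operations are derived. We use nested universes as in \cite{Ste20}; $\kappa_0$ is the first large cardinal.
\item Unless otherwise stated, $\kk$ is a nonzero connective $\EE_\infty$-ring and algebras are $\EE_\infty$. See Remark \ref{rem:derived} for derived commutative rings.
\item A \emph{prestack} is an accessible functor from connective $\kk$-algebras to spaces, that is, a small colimit of affines. Limits and colimits of prestacks are objectwise. Spaces are regarded as constant prestacks.
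\item We write $q$ for the map to $\Spec\kk$ and $\eta$ for a base point. A prestack is \emph{connected} if all its values are.
\item A map of spaces is \emph{$m$-connective} if its fibers are $(m-1)$-connected. A module is \emph{projective} if it is a retract of a sum of unshifted copies of the ring.
\item For an endomorphism $u$ of an object $M$, we write $M[u^{-1}]$ for its mapping telescope.
\end{itemize}

\section{Main setup}\label{sec:setup}

\subsection{Presentable higher categories}
Put $\cP_0(R)=\Mod_R$. For $n\geqslant1$, let $\hP_n(R)$ be the category of $\cP_{n-1}(R)$-modules in large cocomplete categories. Its full subcategory $\cP_n(R)$ of $\kappa_0$-compact objects is the category of presentable $R$-linear $n$-categories. We omit $R$ when $R=\kk$. We use the following results of Stefanich, which are reviewed in \cite[\S1]{PPS}.

\begin{fact}[{\cite[\S5]{Ste20}, \cite[Chapter 14]{Ste21}}]\label{fact:pr}
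Let $n\geqslant1$.
\begin{enumerate}
\item The category $\cP_n(R)$ has small colimits and a symmetric monoidal structure preserving them in each variable, and $\hP_n(R)=\mathrm{Ind}_{\kappa_0}\cP_n(R)$.
\item A small diagram in $\cP_n$ whose transition functors have left adjoints in $\cP_n$ has a limit. It is computed on underlying categories, and is the colimit of the diagram of left adjoints. Hence it is preserved by tensor products.
\item For $f\colon\Spec R'\to\Spec R$, the functor $f^*\colon\cP_n(R)\to\cP_n(R')$ preserves colimits and has a left adjoint $f_!$, namely restriction of scalars. It satisfies base change and the projection formula.
\end{enumerate}
\end{fact}

For a prestack $\cZ$ and $n\geqslant0$, put
\[
\ShvCat^n(\cZ)=\lim_{\Spec R\to\cZ}\cP_n(R).
\]
Thus $\ShvCat^0=\QCoh$. For a space $X$ we get $\Fun(X,\cP_n)=\LocSysCat^n(X;\kk)$, which is also the value on the Betti stack \cite[\S2.1]{PPS}. The $(n+1)$-categorical structure on $\ShvCat^n(\cZ)$ is obtained from the action of $\cP_n$, and pullbacks are $\cP_n$-linear. It therefore suffices to prove equivalences on underlying categories.

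\subsection{The categorical homology of a prestack}

\begin{lemma}\label{lem:shriek}
For $n\geqslant1$ and any map of prestacks $f\colon\cX\to\cY$, the functor $f^*$ on $\ShvCat^n$ has a left adjoint $f_!$ satisfying base change and the projection formula.
\end{lemma}

\begin{proof}
Suppose that $\cY$ is affine, and write $\cX$ as a small colimit of affines $f_i\colon S_i\to\cY$. Then
\[
\Map(\cF,f^*\cC)\simeq\lim_i\Map(\cF|_{S_i},f_i^*\cC)\simeq\Map\bigl(\colim_i f_{i!}(\cF|_{S_i}),\cC\bigr),
\]
which gives $f_!$. Both formulas follow from Fact \ref{fact:pr}(3), because pullbacks and tensor products preserve colimits and colimits of prestacks are universal. For general $\cY$, the left adjoints over the affines mapping to $\cY$ commute with the transition functors. Hence they glue \cite[Corollary 4.7.4.18]{HA}.
\end{proof}

\begin{definition}
For $n\geqslant0$ put $\cH_n(\cZ)=q_!\one\in\cP_{n+1}$. A map of prestacks $f$ is an \emph{$n$-equivalence} if $\cH_n(f)$ is an equivalence.
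\end{definition}

The functor $\cH_n$ preserves colimits, and by Lemma \ref{lem:shriek} it takes finite products to tensor products. For $\cC\in\cP_{n+1}$, adjunction gives
\begin{equation}\label{eq:corep}
\Map(\cH_n(\cZ),\cC)\simeq\lim_{\Spec R\to\cZ}(\cC\otimes\cP_n(R))^{\simeq}.
\end{equation}
If $n\geqslant1$, Fact \ref{fact:pr}(2) and (3) turn this into
\begin{equation}\label{eq:dual}
\Map(\cH_n(\cZ),\cC)\simeq(\cC\otimes\ShvCat^n(\cZ))^{\simeq}.
\end{equation}
Both sides commute with $\kappa_0$-filtered colimits in $\cC$, so \eqref{eq:dual} holds for all $\cC\in\hP_{n+1}$.

For $n=0$ we use a different description. The category $\Mod_R$ is self-dual, and the dual of extension of scalars is restriction. So $\cH_0(\cZ)$ is the colimit, in presentable categories, of the $\Mod_R$ along restriction of scalars. Passing to right adjoints \cite[\S5.5.3]{HTT}, its underlying category is
\[
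\QCoh^!(\cZ)=\lim_{\Spec R\to\cZ}\Mod_R,\qquad\text{with transition functors }\Hom_R(R',-).
\]
We write $f_*=\cH_0(f)$, and $f^!$ for its right adjoint. For a space $X$ we have $\QCoh^!(X)=\LocSys(X;\kk)$. If $f$ is affine, then $f_*$ commutes with $!$-pullback, because $\Hom_{R'}(R'\otimes_RR'',N)\simeq\Hom_R(R'',N)$.

\begin{lemma}\label{lem:criteria}
Let $f\colon\cX\to\cY$ be a map of prestacks.
\begin{enumerate}
\item If $f$ is an $n$-equivalence, then $f^*$ is an equivalence on $\ShvCat^n$. The converse holds for $n\geqslant1$.
\item Let $n\geqslant1$. If $f^*$ is fully faithful on $\ShvCat^n$, then $f$ is an $(n-1)$-equivalence.
\item Let $n\geqslant1$ and let $\cY$ be pointed and connected. Then $f^*$ is fully faithful on $\ShvCat^n$ if and only if $\fib(f)\to\Spec\kk$ is an $(n-1)$-equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $\cC=\Fun(\Delta^m,\cP_n)$ in \eqref{eq:corep}; the converse follows from \eqref{eq:dual}. By the projection formula, $f^*$ is fully faithful exactly when $f_!\one\to\one$ is an equivalence. Applying $q_!$ gives (2). Applying $\eta^*$, which is conservative if $\cY$ is connected, gives (3).
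\end{proof}

In particular, an $n$-equivalence is a $j$-equivalence for all $0\leqslant j\leqslant n$.

\begin{proposition}\label{prop:loop}
Let $n\geqslant1$ and let $f\colon\cX\to\cY$ be a pointed map. If $f$ is an $n$-equivalence, then $\Omega f$ is an $(n-1)$-equivalence. The converse holds if $\cX$ and $\cY$ are connected.
\end{proposition}

\begin{proof}
The functor $f^*$ on $\ShvCat^n$ commutes with the two functors $\eta^*$ to $\cP_n$. So it induces a map between the monads $\eta^*\eta_!$. By Lemma \ref{lem:shriek}, this map is
\[
\cH_{n-1}(\Omega f)\otimes-\ \colon\ \cH_{n-1}(\Omega\cX)\otimes-\ \longrightarrow\ \cH_{n-1}(\Omega\cY)\otimes-.
\]
It is invertible if $f^*$ is. If $\cX$ and $\cY$ are connected, both functors $\eta^*$ are conservative and preserve colimits. They are then monadic, and the converse follows from \cite[Corollary 4.7.3.16]{HA}.
\end{proof}

\section{Descent and acyclic prestacks}\label{sec:descent}

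\subsection{The projective topology}
Call $R\to R'$ a \emph{cover} if its cofiber is a projective $R$-module. Then $R'$ is projective and contains $R$ as a summand. Covers are stable under composition, base change and finite products, and they include the faithfully flat finite \'etale maps. The finite families $\{R\to R_i\}$ for which $R\to\prod R_i$ is a cover generate a topology \cite[Proposition A.3.2.1]{SAG}. This is the only topology we use.

A map of prestacks is a \emph{\v Cech equivalence} if sheafification inverts it. A pointed prestack is \emph{locally connected} if $\eta$ is locally surjective.

\begin{proposition}\label{prop:descent}
The functors $\QCoh^!$ and $\ShvCat^n$, $n\geqslant1$, are sheaves. Hence a \v Cech equivalence is an $n$-equivalence for every $n\geqslant0$.
\end{proposition}

\begin{proof}
These functors preserve finite products of rings. By \cite[Proposition A.3.3.1]{SAG}, it remains to treat the \v Cech nerve of a cover $f\colon\Spec R'\to\Spec R$. In each case pullback has a left adjoint satisfying base change. By \cite[Corollary 4.7.5.3]{HA}, it suffices to show that pullback along $f$ is conservative and preserves the realizations of the simplicial objects that it splits.

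Consider $\QCoh^!$. Since $R$ is a summand of $R'$, the identity is a retract of $f_*f^!$. So $f^!$ is conservative. Moreover an $f^!$-split simplicial object is a retract of a split one, so $f^!$ preserves its realization.

For $n\geqslant1$, the functor $f^*$ preserves all colimits. Descent at level $n-1$, over the base $R$, says that $\one\simeq|f_{\bullet!}\one|$ in $\cP_n(R)$, where $f_\bullet$ is the \v Cech nerve. Hence $\cC\simeq|f_{\bullet!}f_\bullet^*\cC|$ naturally in $\cC$, and $f^*$ is conservative.
\end{proof}

We shall also need hypercovers. To avoid questions of size, regard prestacks as presheaves of large spaces. Call a map of such presheaves a \emph{local equivalence} if hypersheafification inverts it. Local equivalences are stable under colimits and base change. By \cite[Proposition A.5.7.2]{SAG}, they form the strongly saturated class generated by
\begin{equation}\label{eq:generators}
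\coprod_i\Spec R_i\longrightarrow\Spec\prod_iR_i\qquad\text{and}\qquad|U_\bullet|\longrightarrow S.
\end{equation}
Here the product is finite, and $U_\bullet$ is a semisimplicial affine over an affine $S$ whose matching maps are covers.

Call $\Spec P$ \emph{projective} if $P$ is a projective $\kk$-module. For a presheaf $\cZ$, let $Q\cZ$ be the left Kan extension of its restriction to projective affines:
\[
Q\cZ(R)=\colim_{P\to R}\cZ(P).
\]

\begin{definition}
A presheaf $\cZ$ is \emph{of projective type} if $Q\cZ\to\cZ$ is a local equivalence.
\end{definition}

\begin{lemma}\label{lem:projtype}
The presheaves of projective type include the projective affines. They are closed under colimits, local equivalence and finite products.
\end{lemma}

\begin{proof}
The functor $Q$ preserves colimits and fixes projective affines. Let $w\colon\cU\to S$ be one of the maps \eqref{eq:generators}. For projective $V\to S$, the presheaf $\cU\times_SV$ is a colimit of projective affines, so $Q$ fixes it. Colimits of presheaves on projective affines are universal, so $Qw$ is the colimit over $V$ of the local equivalences $\cU\times_SV\to V$. Thus $Q$ preserves local equivalences. It follows that $\cZ$ is of projective type exactly when it is locally equivalent to a colimit of projective affines. This property is stable under finite products.
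\end{proof}

\subsection{Acyclic prestacks and Postnikov towers}

\begin{definition}
A prestack $\cZ$ is \emph{acyclic} if $q^!\colon\Mod_\kk\to\QCoh^!(\cZ)$ is fully faithful. A map $\cE\to\cB$ is a \emph{$\cG$-bundle} if there is a locally surjective map $\cU\to\cB$ with $\cU\times_\cB\cE\simeq\cU\times\cG$ over $\cU$.
\end{definition}

\begin{remark}\label{rem:tot}
A termwise fully faithful map of cosimplicial categories is fully faithful on totalizations. An object lies in the image as soon as its component in degree zero does, since that component determines all the others.
\end{remark}

\begin{lemma}\label{lem:bundle}
Let $\cG$ be acyclic and of projective type.
\begin{enumerate}
\item Let $f\colon\cE\to\cB$ be a $\cG$-bundle, trivialized on $\cU$. Then $f^!$ is fully faithful. An object is in its image if and only if its pullback to $\cU\times\cG$ comes from $\cU$. If $\cB$ is acyclic and of projective type, so is $\cE$.
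\item Let $\cF$ be locally connected with $\Omega\cF\simeq\cG$. Then $\cF\to\Spec\kk$ is a $0$-equivalence, and $\cF$ is acyclic and of projective type.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\cH_0(\cG)\to\Mod_\kk$ is a localization, and localizations of presentable categories are stable under tensor products. So pullback along $\cZ\times\cG\to\cZ$ is fully faithful for every $\cZ$. Apply Proposition \ref{prop:descent} and Remark \ref{rem:tot} to the \v Cech nerve of $\cU\to\cB$. This proves the assertions of (1) about $f^!$ and about acyclicity.

To see that $\cE$ is of projective type, replace $\cB$ by $Q\cB$, and then by a projective affine, using Lemma \ref{lem:projtype}. The bundle is now trivial on a covering family. Hence $\cE$ is locally equivalent to a colimit of products $V\times\cG$ with $V$ projective.

In (2), the map from the bar construction $|\cG^\bullet|$ to $\cF$ is a \v Cech equivalence. Each $\cG^j$ is acyclic and of projective type, and $\cG^0=\Spec\kk$. Apply Lemma \ref{lem:projtype}, and apply Remark \ref{rem:tot} to $\Mod_\kk\to\QCoh^!(\cG^\bullet)$.
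\end{proof}

For $\kk$-modules $M$ and $T$, put $\Phi_{M,T}(\cZ)=\Map_{\QCoh^!(\cZ)}(q^!M,q^!T)$. By Proposition \ref{prop:descent} this is a sheaf, and its value on $\Spec R$ is $\Map_\kk(\Hom_\kk(R,M),T)$. If $P$ is projective, then $\Hom_\kk(P,-)$ is $t$-exact. Consequently
\begin{equation}\label{eq:approx}
\Phi_{M,T}(\Spec P)\simeq\lim_{a,b\geqslant0}\Phi_{\tau_{\geqslant-a}M,\,\tau_{\leqslant b}T}(\Spec P),
\end{equation}
and the term with indices $a,b$ is $(a+b)$-truncated.

\begin{lemma}\label{lem:hyper}
The sheaf $\Phi_{M,T}$ is hypercomplete.
\end{lemma}

\begin{proof}
Let $U_\bullet\to\Spec R$ be as in \eqref{eq:generators}. The restriction of $\Phi_{M,T}$ to $R$-algebras is the analogous sheaf for the $R$-modules $\Hom_\kk(R,M)$ and $\Hom_\kk(R,T)$. So we may assume that $R=\kk$. Then the $U_j$ and their matching objects are projective, so $U_\bullet$ is a hypercover in the site of projective affines. On that site $\Phi_{M,T}$ is a limit of truncated sheaves, by \eqref{eq:approx}. Truncated sheaves satisfy descent for hypercovers \cite[\S\S6.5.2--6.5.3]{HTT}.
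\end{proof}

\begin{proposition}\label{prop:convergence}
Let $\cZ$ be a prestack. Suppose that for every $m$ there is an objectwise $m$-connective map $\cZ\to\cZ_m$, with $\cZ_m$ acyclic and of projective type. Then $\cZ$ is acyclic and of projective type.
\end{proposition}

\begin{proof}
Colimits preserve $m$-connective maps, so $Q\cZ\to Q\cZ_m$ is objectwise $m$-connective. The map $Q\cZ_m\to\cZ_m$ is a local equivalence. Hence, after hypersheafification, $Q\cZ\to\cZ$ is an equivalence on $(m-1)$-truncations. As $m$ is arbitrary, this map is $\infty$-connective, and $\cZ$ is of projective type.

By Lemma \ref{lem:hyper}, the spaces $\Phi_{M,T}(\cZ)$ and $\Phi_{M,T}(\cZ_m)$ can now be computed as mapping spaces of presheaves on projective affines. We must show that $\Map(M,T)\to\Phi_{M,T}(\cZ)$ is an equivalence. By \eqref{eq:approx}, we may assume that $M$ is bounded below and $T$ is bounded above. Then $\Phi_{M,T}$ is truncated on projective affines. For large $m$ we get $\Phi_{M,T}(\cZ)\simeq\Phi_{M,T}(\cZ_m)\simeq\Map(M,T)$.
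\end{proof}

\section{Categorified Koszul duality via cospectra}\label{sec:koszul}

\subsection{Cospectra of cochain algebras}

\begin{notation}\label{not:cases}
We treat two situations together.
\begin{enumerate}
\item[(I)] The ring $\kk$ is arbitrary, $\sA X=X^{\aff}$, and $\Lambda=\ZZ$.
\item[(II)] The ring $\kk$ is a field and $\sA X=\cSpec(\kk^X)$. We put $\Lambda=\QQ$ in characteristic zero and $\Lambda=\ZZ_p$ in characteristic $p$.
\end{enumerate}
In both cases $\sA$ is a functor from spaces to prestacks which preserves the point. So there is a natural map $\aff_X\colon X\to\sA X$. In (I), the functor $\sA$ preserves filtered colimits. Let $\cS_\Lambda$ be the category of simply connected spaces whose homotopy groups are finitely generated $\Lambda$-modules.
\end{notation}

A space has \emph{finite type} over a field if its homology is degreewise finite dimensional. For a connective algebra $R$ over a prime field $\FF$, write $X\langle R\rangle=\Map_{\CAlg_\FF}(\FF^X,R)$. We need three classical results.

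\begin{fact}\label{fact:cochains}\leavevmode
\begin{enumerate}
\item Let $F\to E\to B$ be a fiber sequence of spaces of finite type over $\FF$. Suppose that $B$ is simply connected, or that $\FF=\FF_p$ and $B$ is connected with $\pi_1B$ a finite $p$-group. Then $\FF^E\otimes_{\FF^B}\FF\simeq\FF^F$ (\cite{Dwy}, \cite[Corollary 1.1.10]{DAG13}). Hence $F\langle R\rangle\to E\langle R\rangle\to B\langle R\rangle$ is a fiber sequence.
\item For $j\geqslant1$, the algebra $\QQ^{K(\ZZ,j)}$ is free on one generator. So $K(\ZZ,j)\langle R\rangle\simeq\Omega^{\infty-j}R$ for rational $R$.
\item For $j\geqslant1$ and a discrete $\FF_p$-algebra $R$, the space $K(\ZZ/p,j)\langle R\rangle$ is the fiber of the endomorphism of $K(R,j)$ induced by $x\mapsto x-x^p$ (\cite[Theorem 6.2]{Man01}, \cite[\S2.2]{DAG13}). The cotangent complex of $\FF_p^X$ over $\FF_p$ vanishes for every space $X$ (see \cite[Proposition 7.5]{Yuan}).
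\end{enumerate}
\end{fact}

\begin{proposition}\label{prop:A}\leavevmode
\begin{enumerate}
\item The functor $\sA$ preserves fiber sequences of spaces in $\cS_\Lambda$. Moreover
\[
\sA S^1\simeq\sA K(\Lambda,1)\simeq\Omega\sA K(\Lambda,2).
\]
\item If $Y\in\cS_\Lambda$ is $m$-connected, $m\geqslant1$, then $\sA Y$ has $(m-1)$-connected values.
\item Let the prime $p$ be nilpotent in $\pi_0\kk$. In \textup{(I)}, let $X$ be finite or in $\cS_\ZZ$; in \textup{(II)}, let $X$ have finite type over $\kk$. Then $\sA X(R)\simeq X\langle\pi_0R/p\rangle$.
\item If $\kk$ is discrete and $Y\in\cS_\ZZ$, then $Y^{\aff}\simeq\cSpec(\kk^Y)$.
\end{enumerate}
Here $\pi_0R/p$ denotes the ordinary quotient ring.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $Y$ be $m$-connected. We claim that $Y\langle R\rangle$ is $m$-connected if $R$ is rational and $Y$ lies in $\cS_\ZZ$ or $\cS_\QQ$. We also claim that it is $(m-1)$-connected if $R$ is a discrete $\FF_p$-algebra and $Y$ lies in $\cS_\ZZ$ or $\cS_{\ZZ_p}$.

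A tower which starts at the point and has $c$-connected fibers has $c$-connected limit. The algebra $\FF^Y$ is the colimit of the cochain algebras of the Postnikov stages. By Fact \ref{fact:cochains}(1), we may therefore assume that $Y=K(\pi,j)$, with $\pi$ a cyclic module. The rational case is then Fact \ref{fact:cochains}(2). In characteristic $p$, Fact \ref{fact:cochains}(3) shows that $K(\ZZ/p,j)\langle R\rangle$ is $(j-2)$-connected. Finite groups of order prime to $p$ contribute a point, and $\ZZ/p^r$ follows by induction on $r$. For $\pi=\ZZ$ or $\ZZ_p$, use the tower given by $\FF_p^{K(\pi,j)}\simeq\colim_r\FF_p^{K(\ZZ/p^r,j)}$.

\emph{Step 2.} In (II), a space $X$ of finite type has $\kk^X\simeq\kk\otimes_\FF\FF^X$, so $\sA X(R)\simeq X\langle R\rangle$. In characteristic $p$ this equals $X\langle\pi_0R\rangle$, because the cotangent complex vanishes and the Postnikov tower of $R$ consists of square-zero extensions. Also $S^1\to K(\Lambda,1)$ is an $\FF$-homology equivalence. With Step 1 and Fact \ref{fact:cochains}(1), this settles (II).

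\emph{Step 3.} Let either $\kk_0=\Sph$ and $X$ be finite, or $\kk_0=\ZZ$ and $X\in\cS_\ZZ$. Put $A=\kk_0^X$, so that $A\otimes_{\kk_0}\FF\simeq\FF^X$. Let $R$ be a connective $\kk_0$-algebra.

The cotangent complex of $A\otimes_{\kk_0}\ZZ$ over $\ZZ$ vanishes modulo $p$, so it has no nonzero maps to $p$-complete modules. Hence $\Map(A,-)$ inverts square-zero extensions by shifts of discrete, derived $p$-complete modules. The Postnikov tower of $R_p^\wedge$ consists of such extensions. The ring $R_0=\pi_0(R_p^\wedge)$ is the limit of the $R_0\otimes_\ZZ\ZZ/p^r$, and each of these is a finite iterated extension of $\pi_0R/p$ of the same kind. So $\Map(A,R^\wedge_p)\simeq X\langle\pi_0R/p\rangle$.

Put $\widehat R=\prod_pR_p^\wedge$. The arithmetic square of $R$ now gives a natural pullback square
\begin{equation}\label{eq:fracture}
\begin{CD}
\Map(A,R) @>>> \prod_pX\langle\pi_0R/p\rangle\\
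@VVV @VVV\\
X\langle R\otimes\QQ\rangle @>>> X\langle\widehat R\otimes\QQ\rangle.
\end{CD}
\end{equation}

\emph{Step 4.} For any space $Y$, take the filtered colimit of the squares \eqref{eq:fracture} over the finite complexes mapping to $Y$. This is a pullback square, natural in $Y$, whose upper left corner is $Y^{\aff}(R)$. Its three other corners map naturally to the corresponding terms of \eqref{eq:fracture} with $X=Y$.

For $Y\in\cS_\ZZ$ these three maps are equivalences. Indeed, $Y$ is the colimit of finite simply connected skeleta $Y^{(j)}$, and for $j\geqslant2$ the fiber of $Y^{(j)}\to Y$ is a $(j-1)$-connected object of $\cS_\ZZ$. By Step 1 and Fact \ref{fact:cochains}(1), the induced map on each of the three terms is $(j-1)$-connective.

Thus $Y^{\aff}(R)$ is the pullback in \eqref{eq:fracture} whenever $Y$ is finite or lies in $\cS_\ZZ$. Assertions (3) and (4) follow. Assertion (1) holds because it holds at the three corners. For (2), Step 1 shows that the lower corners are $m$-connected and the upper right one is $(m-1)$-connected. So the pullback is $(m-1)$-connected.
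\end{proof}

Next we compute on the circle. Put $H=\kk\otimes_{\kk^{S^1}}\kk$, and let $t$ be the automorphism of $H$ induced by the generator of $\Omega S^1=\ZZ$.

\begin{lemma}\label{lem:circle}
The base change of $\eta\colon\Spec\kk\to\sA S^1$ to any affine is a cover. In particular, $\sA S^1$ is locally connected and $\HH=\Omega\sA S^1=\Spec H$ is projective. There is a fiber sequence
\[
\kk\longrightarrow H\xrightarrow{\ t-1\ }H,
\]
and $H[(t-1)^{-1}]\simeq0$.
\end{lemma}

\begin{proof}
Put $A=\kk^{S^1}$. Evaluation at the points of $S^1$ defines a local system of $A$-algebras with stalk $\kk$ and limit $A$. Writing $t$ for its monodromy, we obtain a fiber sequence of $A$-modules $A\to\kk\xrightarrow{t-1}\kk$. On underlying $\kk$-modules $t$ is the identity, so $\kk[(t-1)^{-1}]\simeq0$. Tensoring with $\kk$ over $A$ gives the last sentence of the lemma.

It also follows that $\kk\simeq\colim_jF_j$ as an $A$-module, where $F_j=\fib((t-1)^j)$. Here $F_1\simeq A$ and $F_{j+1}/F_j\simeq A$. Let $A\to R$ be a map to a connective algebra. Extensions of free $R$-modules split, so $R\to R\otimes_A\kk$ has free cofiber.
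\end{proof}

\subsection{\texorpdfstring{$\EE_{n+1}$}{E(n+1)}-Koszul duality and its exact range}\label{sec:main}
For pointed $Y\in\cS_\Lambda$, put
\[
\cF_Y=\fib(Y\to\sA Y),\qquad\cG_Y=\Omega\cF_Y.
\]
By Proposition \ref{prop:A}, both constructions preserve fiber sequences in $\cS_\Lambda$. We have $\pi_0\cF_Y=\pi_1\sA Y$, and $\cF_Y$ has $(m-2)$-connected values if $Y$ is $m$-connected. The main step is the following statement, which we prove in \S\ref{sec:key}.

\begin{proposition}\label{prop:key}
For every pointed $Y\in\cS_\Lambda$, the prestack $\cF_Y$ is locally connected, and $\cG_Y$ is acyclic and of projective type.
\end{proposition}

\begin{corollary}\label{cor:connected}
Let $n\geqslant1$ and let $X\in\cS_\Lambda$ be $n$-connected. Then $\aff_X^*$ is fully faithful on $\ShvCat^n$, and $\aff_X$ is an $(n-1)$-equivalence.
\end{corollary}

\begin{proof}
The prestack $\sA X$ is connected. By Lemma \ref{lem:criteria}, it suffices to show that $\cF_X\to\Spec\kk$ is an $(n-1)$-equivalence. For $n=1$, this follows from Proposition \ref{prop:key} and Lemma \ref{lem:bundle}(2). For $n\geqslant2$, the prestack $\cF_X$ is connected and $\Omega\cF_X\simeq\cF_{\Omega X}$. We conclude by induction and Proposition \ref{prop:loop}.
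\end{proof}

The next two lemmas reduce the general case to this one.

\begin{lemma}\label{lem:finite}
Let $m\geqslant1$. An $m$-admissible space $X$ is a filtered colimit of $m$-admissible finite complexes $K$ for which $\pi_1K,\dots,\pi_mK$ are finite.
\end{lemma}

\begin{proof}
It suffices to factor any map $K\to X$ from a finite complex through one of the stated kind. We may assume that $K$ is connected. The image of $\pi_1K$ in $\pi_1X$ is finite, so finitely many $2$-cells kill the kernel. Now $\pi_1K$ is finite, so all homotopy groups of $K$ are finitely generated, by Serre's theorem. For $i=2,\dots,m$ in turn, attach finitely many $(i+1)$-cells to kill the kernel of $\pi_iK\to\pi_iX$. Then $\pi_iK$ is a finitely generated subgroup of $\pi_iX$ for $i\leqslant m$.
\end{proof}

\begin{lemma}\label{lem:pfinite}
Let the prime $p$ be nilpotent in $\pi_0\kk$, and let $m\geqslant1$. Let $X$ be connected, with $\pi_1X,\dots,\pi_mX$ finite $p$-groups. Assume that $X$ is finite in \textup{(I)}, and of finite type over $\kk$ in \textup{(II)}. Then the fibers $X_b$ of $X\to B=\tau_{\leqslant m}X$ lie in $\cS_\ZZ$ in \textup{(I)}, and have finite type over $\kk$ in \textup{(II)}. Moreover
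\[
\colim_{b\in B}\sA X_b\longrightarrow\sA X
\]
is a \v Cech equivalence.
\end{lemma}

\begin{proof}
The first assertion is Serre's theorem in (I). In (II), the universal cover has finite type because $\FF_p[\pi_1X]$ is a finite extension of trivial modules. The higher connected covers are handled by the Serre spectral sequence.

Put $\sA'Z(R)=Z\langle\pi_0R/p\rangle$. By Proposition \ref{prop:A}(3) and Fact \ref{fact:cochains}(1), the displayed map is a base change of $B\to\sA'B$. The space $B$ is a finite tower of principal fibrations with fibers $K(\ZZ/p,j)$, $j\geqslant1$. Both $\sA'$ and sheafification preserve the corresponding fiber sequences. So we may assume that $B=K(\ZZ/p,j)$.

By Fact \ref{fact:cochains}(3), the homotopy groups of $\sA'B(R)$ are the kernel and the cokernel of $x\mapsto x-x^p$ on $\pi_0R/p$, in degrees $j$ and $j-1$. The kernel consists of the locally constant $\FF_p$-valued functions. Each element of the cokernel dies on an Artin--Schreier cover, which lifts to a finite \'etale cover of $R$. So $B\to\sA'B$ is a map of truncated presheaves which is an isomorphism on homotopy sheaves. It is therefore a \v Cech equivalence.
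\end{proof}

The converses rest on one obstruction.

\begin{lemma}\label{lem:obstruction}
Let $n\geqslant0$, and suppose that $\aff_X^*\colon\ShvCat^n(\sA X)\to\LocSysCat^n(X;\kk)$ is an equivalence. Let $G$ be a subgroup of $\pi_iX$, with $1\leqslant i\leqslant n+1$, and assume in \textup{(I)} that $G$ is finitely generated. Then $G$ is trivial, or it is a finite $p$-group for a prime $p$ nilpotent in $\pi_0\kk$.
\end{lemma}

\begin{proof}
Put $Z=\Omega^{i-1}X$ and $\pi=\pi_1Z$. By Proposition \ref{prop:loop} and Lemma \ref{lem:criteria}, the map $Z\to\Omega^{i-1}\sA X$ induces an equivalence on $\QCoh$. It factors through $\sA Z$. Hence every local system on $Z$ extends to $\sA Z$. Extend one whose stalk at the base point is the regular representation $\kk[\pi]$.

Fix a residue field $\kk'$ of $\pi_0\kk$. For every discrete $\kk'$-algebra $R$, the group $\pi_1(\sA Z(R))$ acts $R$-linearly on $R[\pi]$. This action is natural in $R$ and extends the regular action of $\pi$.

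Choose a wedge of circles $W\to Z$, finite in (I), such that $\Gamma=\pi_1W$ has image $G$. The functor $\sA W=\cSpec(\kk^W)$ preserves products of rings. So for $R=\prod_{u\in\Gamma}\kk'$ there is a loop $\gamma$ in $\sA W(R)$ whose $u$-th component is $u$. The element $\gamma\cdot1\in R[\pi]$ has finite support, and its components are the elements of $G$. Thus $G$ is finite.

Now represent $g\in G$ by a map $S^1\to Z$. Take $R=H\otimes_\kk\kk'$, which is discrete by Lemma \ref{lem:circle}, and let $\gamma\in\HH(R)$ be the tautological loop. Write $\gamma\cdot1=\sum_xh_x\,x$, a finite sum. Evaluating at the points $a\in\ZZ$ of $\HH(\kk')$ gives $g^a=\sum_xh_x(a)\,x$. By Lemma \ref{lem:circle}, some power $(t-1)^N$ kills all the $h_x$, and $t$ acts by translation. Hence $(g-1)^N=0$ in $\kk'[G]$.

If $g\neq1$, this forces $\kk'$ to have positive characteristic $p$ and $g$ to have $p$-power order. This holds for all $g$ and all residue fields. So, if $G\neq1$, it is a $p$-group and $p$ lies in every prime ideal of $\pi_0\kk$.
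\end{proof}

\begin{theorem}\label{thm:field}
Let $\kk$ be a field of characteristic $p\geqslant0$, let $n\geqslant0$, and let $X$ be pointed and connected. The functor \eqref{eq:star} is an equivalence if and only if $X$ has finite type over $\kk$ and $\pi_1X,\dots,\pi_{n+1}X$ are finite $p$-groups (trivial, if $p=0$).
\end{theorem}

\begin{proof}
We are in situation (II). Assume the conditions; we show that $\aff_X$ is an $n$-equivalence. Colimits of $n$-equivalences are $n$-equivalences. By Lemma \ref{lem:pfinite} and Proposition \ref{prop:descent}, we may therefore assume that $X$ is $(n+1)$-connected.

Let $X\to X'$ be the rationalization or the $p$-completion \cite{BK}. Then $\sA X\simeq\sA X'$, and $X'$ is $(n+1)$-connected. It lies in $\cS_\Lambda$: its first nonzero homotopy group is finitely generated over $\Lambda$ by the Hurewicz theorem, the next connected cover again has finite type, and so on. By Corollary \ref{cor:connected}, $\aff_{X'}$ is an $n$-equivalence.

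The map $\Omega^{n+1}X\to\Omega^{n+1}X'$ is the rationalization or completion of a connected loop space, so it is an equivalence on $\kk$-chains. Local systems on $\Omega^nX$ and $\Omega^nX'$ are modules over these chain algebras. Hence $\Omega^nX\to\Omega^nX'$ is a $0$-equivalence. By Proposition \ref{prop:loop}, $X\to X'$ is an $n$-equivalence, and so is $\aff_X$.

Conversely, suppose that \eqref{eq:star} is an equivalence. Lemma \ref{lem:obstruction} gives the condition on homotopy groups. By Lemma \ref{lem:criteria}, $\aff_X^*$ is an equivalence on $\QCoh$. So for every vector space $V$ the map
\[
\mathrm H^i(\sA X,V\otimes\mathcal O)\longrightarrow\mathrm H^i(X;V)
\]
is bijective. Present $X$ by a simplicial set $X_\bullet$. Then $\aff_X$ factors through $|\Spec\kk^{X_\bullet}|$, so this map factors through $V\otimes\mathrm H^i(X;\kk)$. Taking $V=\mathrm H_i(X;\kk)$, we find that the identity of $\mathrm H_i(X;\kk)$ has finite rank.
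\end{proof}

\begin{theorem}\label{thm:ring}
Let $X$ be pointed and connected. For $n\geqslant0$, the functor
\[
\aff_X^*\colon\ShvCat^n(X^{\aff})\longrightarrow\LocSysCat^n(X;\kk)
\]
is an equivalence if and only if $X$ is $(n+1)$-admissible. For $n\geqslant1$, it is fully faithful if and only if $X$ is $n$-admissible.
\end{theorem}

\begin{proof}
We are in situation (I). Let $X$ be $m$-admissible, with $m\geqslant1$. Write $X=\colim K$ as in Lemma \ref{lem:finite}. Either $K$ is $m$-connected, or Lemma \ref{lem:pfinite} applies to it. By Proposition \ref{prop:descent}, the functor $\aff_X^*$ on $\ShvCat^m$ is thus an iterated limit of functors $\aff_{K_b}^*$, with $K_b\in\cS_\ZZ$ an $m$-connected space. These are fully faithful by Corollary \ref{cor:connected}, and hence so is $\aff_X^*$. By Lemma \ref{lem:criteria}, $\aff_X^*$ is then an equivalence on $\ShvCat^{m-1}$. This proves that both conditions are sufficient.

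An equivalence on $\ShvCat^n$ forces $(n+1)$-admissibility, by Lemma \ref{lem:obstruction}; note that at most one prime is nilpotent in $\pi_0\kk$. Full faithfulness on $\ShvCat^n$ gives an equivalence on $\ShvCat^{n-1}$, and so it forces $n$-admissibility.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}\label{sec:key}
Call $Y\in\cS_\Lambda$ \emph{good} if it satisfies the conclusion of Proposition \ref{prop:key}.

\begin{lemma}\label{lem:EM}
The spaces $K(\Lambda,j)$, $j\geqslant2$, are good.
\end{lemma}

\begin{proof}
Let $Y=K(\Lambda,2)$. By Proposition \ref{prop:A}(1), $\pi_0\cF_Y=\pi_0\sA S^1$. So $\cF_Y$ is locally connected by Lemma \ref{lem:circle}. Moreover
\[
\cG_Y=\fib\bigl(K(\Lambda,1)\to\sA S^1\bigr)=\HH/\Lambda,
\]
which is a colimit of projective affines. We have $q_*q^!M\simeq\Hom_\kk(H,M)_{h\Lambda}$, and we must show that the counit to $M$ is invertible. The fiber sequence of Lemma \ref{lem:circle} gives $\Hom_\kk(H,M)_{h\ZZ}\simeq M$. Therefore
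\[
\Hom_\kk(H,M)_{h\Lambda}\simeq\mathrm C_\bullet(K(\Lambda/\ZZ,1);M)\simeq M.
\]
The last step holds because $\QQ/\ZZ$ is torsion and $\ZZ_p/\ZZ$ is uniquely $p$-divisible.

For $j\geqslant3$, the prestack $\cF_{K(\Lambda,j)}$ is connected and $\cG_{K(\Lambda,j)}\simeq\cF_{K(\Lambda,j-1)}$. We conclude by induction and Lemma \ref{lem:bundle}(2).
\end{proof}

\begin{lemma}\label{lem:extension}
Let $F\to E\to B$ be a fiber sequence in $\cS_\Lambda$, with $F$ good. Then $\cG_E\to\cG_B$ is a $\cG_F$-bundle. If $B$ is good, so is $E$.
\end{lemma}

\begin{proof}
The map $\cG_E\to\cG_B$ is a base change of $\eta\colon\Spec\kk\to\cF_F$, so it is locally surjective. It is a homomorphism of groups with kernel $\cG_F$, so its base change along itself is the trivial $\cG_F$-bundle. If $B$ is good, then $\cF_E$ is locally connected, as $\cF_F$ and $\cF_B$ are. Lemma \ref{lem:bundle}(1) shows that $\cG_E$ is acyclic and of projective type.
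\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
For $0\neq l\in\Lambda$ and $j\geqslant2$ there is a fiber sequence
\[
K(\Lambda,j)\longrightarrow K(\Lambda/l,j)\longrightarrow K(\Lambda,j+1).
\]
Finitely generated $\Lambda$-modules are finite sums of cyclic ones. So Lemmas \ref{lem:EM} and \ref{lem:extension} show that every truncated object of $\cS_\Lambda$ is good.

Let $Y$ be arbitrary, let $m\geqslant2$, and let $F$ be the fiber of $Y\to Y_m=\tau_{\leqslant m}Y$. The values of $\cF_F$ are $(m-2)$-connected. Since $\cF_{Y_m}$ is locally connected, so is $\cF_Y$. The map $\cG_Y\to\cG_{Y_m}$ is a base change of $\Spec\kk\to\cF_F$, hence it is objectwise $(m-2)$-connective. Proposition \ref{prop:convergence} completes the proof.
\end{proof}

\subsection{Unipotent monodromy}
In this subsection we are in situation (I). Let $j\geqslant1$ and $\cD\in\hP_{j+1}$. An object $d\in\cD$ has an endomorphism algebra $\End(d)$ in $\hP_j$, which represents the functor $\cC\mapsto\Map(\cC\otimes d,d)$ on $\cP_j$ \cite[\S5]{Ste20}. A local system $\rho\colon W\to\cD$ with stalk $d$ has a monodromy $\Omega\rho\colon\Omega W\to\End(d)$. We regard it as a local system on $\Omega W$.

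\begin{definition}\label{def:unip}
Let $j\geqslant0$, let $\cD\in\hP_{j+1}$, and let $\rho\colon W\to\cD$ be a local system on a pointed space, with stalk $d$. For $j=0$, we say that $\rho$ is \emph{unipotent} if $d[(\rho(g)-1)^{-1}]\simeq0$ for all $g\in\pi_1W$. For $j\geqslant1$, we say that $\rho$ is unipotent if $\Omega\rho$ is.
\end{definition}

This is one condition for each element of $\pi_{j+1}W$. For connected $W$, unipotence does not depend on the base point.

\begin{theorem}\label{thm:unip}
Let $n\geqslant1$ and let $X$ be $n$-admissible. Then $\aff_X^*$ identifies $\ShvCat^n(X^{\aff})$ with the full subcategory of unipotent local systems $X\to\cP_n$.
\end{theorem}

We begin at level zero. Call a local system of $\kk$-modules on a connected space $Z$ \emph{complete} if its stalk $E$ satisfies $\lim(\cdots\xrightarrow{g-1}E\xrightarrow{g-1}E)\simeq0$ for all $g\in\pi_1Z$.

\begin{lemma}\label{lem:complete}
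Let $Y\in\cS_\ZZ$ be pointed, and put $a=\Omega\,\aff_Y\colon\Omega Y\to\Omega\sA Y$. Then $a^!$ is fully faithful, and its image consists of the complete local systems.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:key}, the prestack $\Omega\sA Y$ is locally connected, so $a$ is a $\cG_Y$-bundle. By Lemma \ref{lem:bundle}(1), $a^!$ is fully faithful. A local system $N$ is in its image exactly when the pullback of $N$ to $\cG_Y$ is constant, that is, in the image of $q^!$.

Suppose that $N$ is in the image. Each loop $g\colon S^1\to\Omega Y$ extends to a map $\sA S^1\to\sA\Omega Y\to\Omega\sA Y$. To prove completeness we may thus assume that $Y=K(\ZZ,2)$, so that $a=\aff_{S^1}$. Then $N\simeq a^!a_*N$, and $N$ is the cofiber of an endomorphism of $\eta_*E$, where $E$ is its stalk. The map $a\eta$ is affine, so base change gives $a^!a_*\eta_*E\simeq\Hom_\kk(H,E)$. This is complete because $H[(t-1)^{-1}]\simeq0$. Hence $N$ is complete.

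Conversely, let $N$ be complete. Choose a surjection $\ZZ^r\to\pi_2Y$ with kernel $L$, and put $Y'=Y\times_{K(\pi_2Y,2)}K(\ZZ^r,2)$. By Lemma \ref{lem:extension}, $\cG_{Y'}\to\cG_Y$ is a $\cG_{K(L,2)}$-bundle. Pullback along it is fully faithful, so it detects constant objects. We may therefore assume that $\pi_2Y=\ZZ^r$.

Let $\widetilde Y$ be the $2$-connected cover of $Y$. The product of the maps $\sA S^1\to\Omega\sA Y$ given by a basis of $\ZZ^r$ is a section of $\Omega\sA Y\to(\sA S^1)^r$. This identifies $a$ with the product map
\[
(S^1)^r\times\Omega\widetilde Y\longrightarrow(\sA S^1)^r\times\sA\Omega\widetilde Y.
\]
Its second factor is a $0$-equivalence, by Corollary \ref{cor:connected}. So the image of $a^!$ contains all local systems pulled back from $\Omega\widetilde Y$. It is also closed under limits and extensions.

View $N$ as a module over $\kk[t_1^{\pm1},\dots,t_r^{\pm1}]$ in $\LocSys(\Omega\widetilde Y;\kk)$. Completeness says that $N$ is the limit over $j$ of the iterated cofibers $N/((t_1-1)^j,\dots,(t_r-1)^j)$. Each of them is a finite extension of copies of $N/(t_1-1,\dots,t_r-1)$, which is pulled back from $\Omega\widetilde Y$.
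\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unip}]
In the proof of Theorem \ref{thm:ring} we wrote $\aff_X^*$ as an iterated limit of fully faithful functors $\aff_{K_b}^*$. Membership in its image can be tested on the $K_b$. So can unipotence, since every element of $\pi_{n+1}X$ comes from some $K_b$. We may thus assume that $X\in\cS_\ZZ$ is $n$-connected.

For $0\leqslant j\leqslant n$, put $W_j=\Omega^{n-j}X$ and consider
\[
\varphi_j\colon\cH_j(W_j)\longrightarrow\cH_j(\Omega^{n-j}\sA X).
\]
A map from $\cH_j(W_j)$ to $\cD\in\hP_{j+1}$ is the same as a local system $\rho\colon W_j\to\cD$. We prove by induction on $j$ that $\varphi_j$ is an epimorphism in $\hP_{j+1}$, and that $\rho$ factors through it if and only if $\rho$ is unipotent. The theorem is the case $j=n$, $\cD=\cP_n$.

The complete local systems are the right orthogonal of the telescopes $(\eta_*\kk)[(g-1)^{-1}]$. By Lemma \ref{lem:complete}, $\varphi_0$ is the quotient by the localizing subcategory that these telescopes generate. This is the case $j=0$.

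Let $j\geqslant1$, so that $\Omega^{n-j}\sA X\simeq\sA W_j$. By Corollary \ref{cor:connected}, $\aff_{W_j}^*$ is fully faithful on $\ShvCat^j$. It has a $\cP_j$-linear left adjoint, so it remains fully faithful after tensoring with $\cD$. By \eqref{eq:dual}, $\varphi_j$ is an epimorphism.

The monads in the proof of Proposition \ref{prop:loop} are $\cP_j$-linear. Hence $\aff_{W_j}^*$ is restriction of scalars along a map of algebras $A\to B$ in $\cP_j$, whose underlying map is $\varphi_{j-1}$. After tensoring with $\cD$ it becomes $\LMod_B(\cD)\to\LMod_A(\cD)$ \cite[Theorem 4.8.4.6]{HA}. So $\rho$ factors through $\varphi_j$ exactly when the algebra map $A\to\End(d)$ factors through $B$, where $d$ is the stalk. The underlying map of $A\to\End(d)$ is the local system $\Omega\rho$.

It remains to see that a factorization of underlying maps is enough. Resolve $A$ and $B$ by their canonical simplicial resolutions by free algebras. The category $\hP_j$ is closed monoidal, so epimorphisms are stable under tensor products and coproducts. Hence the free algebra monad preserves epimorphisms. Mapping the two resolutions to $\End(d)$ therefore gives a termwise monomorphism of cosimplicial spaces, and Remark \ref{rem:tot} applies. By induction, the factorization exists if and only if $\Omega\rho$ is unipotent.
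\end{proof}

\subsection{Consequences and examples}

\begin{corollary}
Let $\kk$ be a connective $\EE_\infty$-ring, let $n\geqslant1$, and let $X$ be any pointed $(n+1)$-connected space. Then $\ShvCat^n(X^{\aff})$ is equivalent to the $(n+1)$-category of $n$-fold categorical modules over $\mathrm C_\bullet(\Omega^{n+1}X;\kk)$. One may replace $X^{\aff}$ by $\cSpec(\kk^X)$ if $X$ is finite, or if $\kk$ is discrete and $X$ has finitely generated homotopy groups.
\end{corollary}

\begin{proof}
For $n$-connected $X$, \cite[Theorem 3.2.24]{PPSloc} identifies these modules with $\LocSysCat^n(X;\kk)$. Apply Theorem \ref{thm:ring} and Proposition \ref{prop:A}(4).
\end{proof}

\begin{example}\leavevmode
\begin{enumerate}
\item All homotopy groups of the Moore space $S^2\cup_pe^3$ are finite $p$-groups. In characteristic $p$, the functor \eqref{eq:star} is therefore an equivalence for every $n$, although the space is not $2$-connected.
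\item Let $X$ be an infinite wedge of $(n+2)$-spheres. Then \eqref{eq:star} is not an equivalence over any field, while duality holds for $X^{\aff}$ over every $\kk$.
\item Over a field of characteristic zero, $K(\ZZ,n+1)^{\aff}=\mathbf B^{n+1}\mathbb G_a$. For $n\geqslant1$, sheaves of $n$-categories on this stack are exactly the unipotent local systems on $K(\ZZ,n+1)$. This delooping lies just outside the range of \cite[Theorem C]{PPS}.
\end{enumerate}
\end{example}

\begin{remark}\label{rem:derived}
Let $\kk$ be discrete. In \cite[\S I.3]{PPS} it is suggested to use derived commutative rings in positive characteristic. Then the test algebras are animated rings and cospectra are To\"en's affine stacks. Theorems \ref{thmA}--\ref{thmC} hold in that setting with the same proofs, taking $\kk_0=\ZZ$ also for finite complexes in Proposition \ref{prop:A}.

Indeed, the notion of ring is used in three ways. First, limits and colimits of rings are computed on underlying $\EE_\infty$-rings; this holds by \cite[Proposition 4.2.27]{Rak}. Second, Postnikov towers consist of square-zero extensions, as they do for animated rings. Third, we use Fact \ref{fact:cochains}(3). The analogue of its first assertion says that $K(\ZZ/p,j)$ is the affine stack given by the fiber of $1-\mathrm{Frob}$ on $K(\mathbb G_a,j)$ \cite[\S2]{Toen06}. The cotangent complex of its cochain algebra vanishes because Frobenius has zero differential. Every $\FF_p^X$ is an iterated colimit of these algebras, by $p$-profinite completion and Fact \ref{fact:cochains}(1), so its cotangent complex vanishes as well.
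\end{remark}

\begin{thebibliography}{PPS25b}

\bibitem[Ant23]{Ant} B.~Antieau, \emph{Spherical Witt vectors and integral models for spaces}, arXiv:2308.07288.

\bibitem[ABC+24]{GLC2} D.~Arinkin, D.~Beraldo, J.~Campbell, L.~Chen, J.~F\ae rgeman, D.~Gaitsgory, K.~Lin, S.~Raskin, N.~Rozenblyum, \emph{Proof of the geometric Langlands conjecture II}, arXiv:2405.03648.

\bibitem[BB24]{BB} T.~Bachmann, R.~Burklund, \emph{$\EE_\infty$-coalgebras and $p$-adic homotopy theory}, arXiv:2402.15850.

\bibitem[BK72]{BK} A.~K.~Bousfield, D.~M.~Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[Dwy74]{Dwy} W.~G.~Dwyer, \emph{Strong convergence of the Eilenberg--Moore spectral sequence}, Topology 13 (1974).

\bibitem[Gai15]{Gai} D.~Gaitsgory, \emph{Sheaves of categories and the notion of 1-affineness}, arXiv:1306.4304.

\bibitem[Iwa25]{Iwa25} I.~Iwanari, \emph{Categorified Koszul duality of algebras}, arXiv:2512.12263.

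\bibitem[Iwa26]{Iwa26} I.~Iwanari, \emph{Categorified Koszul duality and deformation theory of higher categories}, arXiv:2611.23899.

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem[DAG8]{DAG8} J.~Lurie, \emph{Derived algebraic geometry VIII: Quasi-coherent sheaves and Tannaka duality theorems}, 2011.

\bibitem[DAG13]{DAG13} J.~Lurie, \emph{Derived algebraic geometry XIII: Rational and $p$-adic homotopy theory}, 2011.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem[Man01]{Man01} M.~A.~Mandell, \emph{$E_\infty$ algebras and $p$-adic homotopy theory}, Topology 40 (2001), 43--94.

\bibitem[Man06]{Man06} M.~A.~Mandell, \emph{Cochains and homotopy type}, Publ. Math. IH\'ES 103 (2006).

\bibitem[MR23]{MR} S.~Mondal, E.~Reinecke, \emph{Unipotent homotopy theory of schemes}, arXiv:2302.10703.

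\bibitem[PPS25a]{PPSloc} J.~Pascaleff, E.~Pavia, N.~Sibilla, \emph{Higher local systems and the categorified monodromy equivalence}, preprint, 2025.

\bibitem[PPS25b]{PPS} J.~Pascaleff, E.~Pavia, N.~Sibilla, \emph{Higher Koszul duality and $n$-affineness}, arXiv:2504.16935.

\bibitem[Pos12]{Pos} L.~Positselski, \emph{Contraherent cosheaves}, arXiv:1209.2995.

\bibitem[Rak20]{Rak} A.~Raksit, \emph{Hochschild homology and the derived de Rham complex revisited}, arXiv:2007.02576.

\bibitem[Ste20]{Ste20} G.~Stefanich, \emph{Presentable $(\infty,n)$-categories}, arXiv:2011.03035.

\bibitem[Ste21]{Ste21} G.~Stefanich, \emph{Higher quasicoherent sheaves}, Ph.D. thesis, University of California, Berkeley, 2021.

\bibitem[To\"e06]{Toen06} B.~To\"en, \emph{Champs affines}, Selecta Math. 12 (2006).

\bibitem[To\"e20]{Toen20} B.~To\"en, \emph{Le probl\`eme de la sch\'ematisation de Grothendieck revisit\'e}, arXiv:1911.05509.

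\bibitem[Yua23]{Yuan} A.~Yuan, \emph{Integral models for spaces via the higher Frobenius}, arXiv:1910.00999.

\end{thebibliography}
\end{document}
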